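\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PH}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\fdeg}{fdeg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Uniqueness for supercuspidal unipotent representations]
{An elementary proof of the uniqueness property of supercuspidal unipotent representations}
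\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Opdam proved that the formal degree of a supercuspidal unipotent representation of a classical group is a constant multiple of the adjoint $\gamma$-factor of exactly one discrete unramified Langlands parameter, up to weakly unramified twists. We give a short proof, for all inner forms and isogeny types, without affine Hecke algebras or spectral transfer morphisms.

A parameter is given by two partitions. Its $\gamma$-factor determines their sizes and the sum of their largest parts. These numbers single out the cuspidal parameters, because the partitions which occur there are extremal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a connected, absolutely almost simple, unramified group $\G$ over a non-archimedean local field $K$, and an inner twist $\G^u$ of $\G$. The local Langlands correspondence should attach a discrete parameter $\varphi_\pi$ to each discrete series representation $\pi$ of $\G^u(K)$. According to the conjecture of Hiraga, Ichino and Ikeda \cite{HII}, the formal degree of $\pi$ is then an explicit rational multiple of the adjoint $\gamma$-factor of $\varphi_\pi$. When $\pi$ is unipotent and $\varphi$ is unramified, both quantities are rational functions of the cardinality $q$ of the residue field. One can therefore regard
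\begin{equation}\label{eq:main}
\fdeg(\pi,q)=C\,\gamma(\varphi,q),\qquad C\in\QQ^\times,
\end{equation}
as an equation for $\varphi$.

Reeder \cite{Re} discovered that this equation determines $\varphi$ for split exceptional groups. The other exceptional groups are treated in \cite{Op2,Fe}. For classical groups one has the following theorem. We state it here in the simply connected case, and for arbitrary isogeny types in Theorem~\ref{thm:A}.

\begin{thm}[Feng--Opdam \cite{FO}]\label{thm:intro}
Let $\G$ be classical and simply connected, and let $\pi$ be a supercuspidal unipotent representation of $\G^u(K)$. Then \eqref{eq:main} has exactly one solution among the equivalence classes of discrete unramified Langlands parameters.
\end{thm}

This result underlies the work of Feng, Opdam and Solleveld on unipotent $L$-packets and formal degrees \cite{FOS1,FOS2}. The only proof we know of in the literature is the original one. There $\gamma(\varphi,q)$ is written as a residue of the $\mu$-function of an affine Hecke algebra, and solutions of \eqref{eq:main} are supplied by Opdam's spectral transfer morphisms \cite{Op1,Op2}. For uniqueness, Feng and Opdam classify the parameters \emph{of even degree}, those whose $\gamma$-factor involves no cyclotomic polynomial $\Phi_N(q)$ with $N$ odd. This requires the extra-special transfer morphisms, a bijection on partitions and a long analysis of tableaux \cite[Sections 5 and 6]{FO}. For orthogonal dual groups five families of partitions remain, and their combinations are examined in ten cases \cite[Section 7]{FO}.

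The proof given here needs no such classification. A parameter is described by two partitions $\lambda,\mu$ with distinct parts, and we encode its $\gamma$-factor in a Laurent polynomial $E_\varphi(t)$. Existence follows from two short identities between characters of $\SL_2$. Uniqueness takes three steps.
\begin{enumerate}
\item The behaviour of $E_\varphi$ at $t=1$ gives the sizes of $\lambda$ and $\mu$. The degree of $E_\varphi$ gives the sum of their largest parts.
\item In four of the six families of supercuspidal unipotent representations, the known solution consists of two progressions $a,a-2,a-4,\dots$. Among partitions of a given size with distinct parts of a given parity, such a progression is the only one whose largest part is \emph{minimal}. By (1) there is no other solution.
\item In the other two families the known solution consists of two progressions $a,a-4,a-8,\dots$. For odd $N$ we write the multiplicity of $\Phi_N$ in $\gamma(\varphi,q)$ as a sum of triangular numbers. This shows that in a parameter of even degree, a partition with largest part $a$ contains $a-4,a-8,\dots$. The known solution is now the only one whose largest parts are \emph{maximal}, and (1) applies again.
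\end{enumerate}
Apart from standard facts on complex classical groups and $\SL_2$, we use only the classification and the degrees of supercuspidal unipotent representations. These are needed to write down the left side of \eqref{eq:main}.

Several ingredients come from earlier work. The solutions are the parameters of Lusztig \cite{Lu95,Lu02} and Morris \cite{Mo}, built from the cuspidal unipotent classes of \cite{Lu84}. We label them by the numbers $m_\pm$ of \cite{Op2,FO}. The idea of exploiting odd cyclotomic factors is due to Feng and Opdam, who also compare highest factors and ranks in some of their final cases. Our calculation for existence is a generating function counterpart of their calculations with second differences and convolutions in \cite[Section 7]{FO}. What is new is the extremal argument, together with Lemmas~\ref{lem:inv} and~\ref{lem:odd} on which it rests.

Section~\ref{sec:conv} fixes notation. Sections~\ref{sec:sc} and~\ref{sec:gamma} describe the two sides of \eqref{eq:main}, and the latter ends with the main theorem and its solutions. Section~\ref{sec:inv} contains the two lemmas just mentioned, and Section~\ref{sec:proof} completes the proof.

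\section{Conventions and notations}\label{sec:conv}

\subsection{Classical groups and their $L$-groups}
The group $\G$ is \emph{classical} if its type is one of
\[
\mathrm A_{n-1}\ (n\ge2),\qquad {}^2\mathrm A_{n-1}\ (n\ge3),\qquad
\mathrm B_l,\ \mathrm C_l\ (l\ge2),\qquad \mathrm D_l,\ {}^2\mathrm D_l\ (l\ge4).
\]
The isogeny type and the inner twist are arbitrary. We write ${}^LG=G^\vee\rtimes\langle\theta\rangle$, where $\theta$ is the action of Frobenius. Let $Z$ be the centre of $G^\vee$ and $\Omega$ the character group of $Z$. The group of weakly unramified characters of $\G^u(K)$ is $(\Omega^\theta)^*=Z/(1-\theta)Z$.

Let $V$ be the standard representation of $\g=\mathrm{Lie}(G^\vee)$, and put $n=\dim V$. Thus $\g=\mathfrak{sl}(V)$ in types $\mathrm A$ and ${}^2\mathrm A$. In type $\mathrm B_l$ we have $\g=\mathfrak{sp}(V)$ and $n=2l$. In the other types $\g=\mathfrak{so}(V)$, with $n=2l+1$ for $\mathrm C_l$ and $n=2l$ for $\mathrm D_l$ and ${}^2\mathrm D_l$.

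We put $q=v^2$ and use the normalizations of \cite{FO}. With these, a ``rational function of $q$'' may carry an odd power of $v$ as a factor.

\subsection{A logarithm for products of cyclotomic polynomials}
In $\ZZ[t,t^{-1}]$ put
\[
\{k\}=t^k+t^{-k},\qquad c=t+t^{-1},\qquad \Delta=(t-t^{-1})^2=c^2-4,
\]
and let $\psi$ be the ring endomorphism $f(t)\mapsto f(t^2)$. Then
\[
\psi c=c^2-2,\qquad \psi\Delta=c^2\Delta .
\]

Let $\mathbf M\subset\QQ(v)^\times$ be the group generated by $\QQ^\times$ and the elements $\langle k\rangle=v^k-v^{-k}$, $k\ge1$. These elements are independent modulo $\QQ^\times$, because $\Phi_k(q)$ divides $\langle k\rangle$ but no $\langle j\rangle$ with $j<k$. Hence there is a homomorphism
\[
\Log:\mathbf M\to(\ZZ[t,t^{-1}],+),\qquad \Log\langle k\rangle=\{2k\}-2,
\]
\emph{whose kernel is exactly $\QQ^\times$}. Since $v^k+v^{-k}=\langle 2k\rangle/\langle k\rangle$ for $k\ge1$, we have
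\begin{equation}\label{eq:logplus}
\Log(v^k+v^{-k})=(\psi-1)\{2k\}\qquad(k\ge0).
\end{equation}

\subsection{Partitions and characters of $\SL_2$}
Let $S_d$ be the irreducible representation of $\SL_2(\CC)$ of dimension $d$. Its character is $\ch S_d=(t^d-t^{-d})/(t-t^{-1})$, so
\begin{equation}\label{eq:tele}
\Delta\ch S_d=\{d+1\}-\{d-1\},\qquad c\,\Delta\ch S_d=\{d+2\}-\{d-2\}.
\end{equation}
If $W$ has character $f$, then $\Sym^2W$ and $\Alt^2W$ have characters $\frac12(f^2+\psi f)$ and $\frac12(f^2-\psi f)$.

By an \emph{odd} (resp.\ \emph{even}) \emph{partition} we mean a finite set $\lambda$ of odd (resp.\ even) positive integers. The parity is part of the datum, also when $\lambda$ is empty. We write $|\lambda|$ for the sum of the parts and $\tp\lambda$ for the largest part. For the empty odd partition we put $\tp\lambda=-1$, and for the empty even partition $\tp\lambda=0$. Let
\[
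V_\lambda=\bigoplus_{d\in\lambda}S_d,\qquad
\mathfrak h_\lambda=\begin{cases}\mathfrak{so}(V_\lambda)\simeq\Alt^2V_\lambda&\text{if $\lambda$ is odd,}\\
\mathfrak{sp}(V_\lambda)\simeq\Sym^2V_\lambda&\text{if $\lambda$ is even.}\end{cases}
\]

For $m\in\frac14\ZZ_{\ge0}$, let $\Lambda(m)$ be the set of positive terms of the progression in the table below, and put $F_m=\ch V_{\Lambda(m)}$. The table also defines $e_m$. Its last column follows by summing \eqref{eq:tele}.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
m\text{ lies in}&\Lambda(m)&\text{parity}&|\Lambda(m)|&e_m&\Delta F_m+e_m\\ \hline
\ZZ&2m-1,\,2m-3,\dots&\text{odd}&m^2&2&\{2m\}\\
\ZZ+\frac12&2m-1,\,2m-3,\dots&\text{even}&m^2-\frac14&c&\{2m\}\\
\ZZ\pm\frac14&4m-2,\,4m-6,\dots&\text{odd}&2m^2-\frac18&1&\{4m\}/c
\end{array}
\end{equation}
The first term of the progression equals $\tp\Lambda(m)$, even if $\Lambda(m)$ is empty.

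\section{Unipotent supercuspidal representations}\label{sec:sc}

This section recalls known results in the form in which we use them.

\subsection{Finite classical groups}
For $x\in\frac12\ZZ_{\ge0}$ let $\HH_x$ be the following group over $\mathbb F_q$, of absolute rank $r_x$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
x&\HH_x&r_x\\ \hline
2a&\mathrm{SO}_{2a^2},\text{ split if and only if $a$ is even}&x^2/4\\
2a+1&\mathrm{SO}_{2a(a+1)+1}\text{ or }\mathrm{Sp}_{2a(a+1)}&(x^2-1)/4\\
a+\frac12&\mathrm U_{a(a+1)/2}&(4x^2-1)/8
\end{array}
\]
By Lusztig \cite{Lu77}, these are the special orthogonal, symplectic and unitary groups which have a cuspidal unipotent representation, and each has only one, say $\sigma_x$. Put
\[
D_x(v)=\prod_{0<k<x,\ k\in x+\ZZ}(v^k+v^{-k})^{x-k}.
\]
Let $j_x=\lfloor(x-1)/2\rfloor$ if $x$ is a positive integer, and $j_x=0$ otherwise. The degree formulas (see \cite[\S13.7]{Ca}) read
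\begin{equation}\label{eq:finite}
\frac{v^{r_x}\deg\sigma_x}{|\HH_x(\mathbb F_q)|_{p'}}=
\begin{cases}2^{-j_x}D_x(v)^{-1}&\text{if }x\in\ZZ,\\ D_x(v^2)^{-1}&\text{if }x\notin\ZZ,\end{cases}
\end{equation}
where the subscript $p'$ denotes the part prime to $q$.

Let us check the power of $v$. Suppose that $q^\alpha$ is the power of $q$ in $\deg\sigma_x$. For $x\in\ZZ$ one has $\alpha=\binom{x-1}2+\binom{x-3}2+\cdots$, so $r_x+2\alpha=(x-1)^2+(x-3)^2+\cdots=\sum_{0<k<x}k(x-k)$, as required. For $x=a+\frac12$, \eqref{eq:finite} is the hook formula for the self-conjugate partition $(a,a-1,\dots,1)$, whose hook lengths add up to $r_x+2\alpha$.

\subsection{Formal degrees}\label{sub:fdeg}
A supercuspidal unipotent representation $\pi$ of $\G^u(K)$ arises from a cuspidal unipotent representation $\sigma$ of the finite reductive quotient $\overline\PH$ of a maximal parahoric subgroup $\PH$. One extends $\sigma$ to the normalizer of $\PH$ and induces compactly \cite{Lu95,Mo}; see \cite[Section 1]{FOS1} for non-adjoint groups. The index of $\PH$ in its normalizer is the order of the stabilizer $\Omega^{\theta,\PH}\subset\Omega^\theta$ of the corresponding subdiagram of the affine Dynkin diagram. For the Haar measure of \cite{DR} this gives
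\[
\fdeg(\pi,q)=\frac{v^{\mathrm{rk}\,\G}\deg\sigma}{|\Omega^{\theta,\PH}|\;|\overline\PH|_{p'}},
\]
where $\mathrm{rk}\,\G$ is the absolute rank.

In type $\mathrm A_{n-1}$ the group $\G^u$ must be anisotropic. Then $\overline\PH$ is a torus of order $(q^n-1)/(q-1)$, and
\begin{equation}\label{eq:typeA}
\fdeg(\pi,q)=|\Omega|^{-1}\langle1\rangle/\langle n\rangle .
\end{equation}
In the other types, the classification in \cite[\S7]{Lu95} and \cite[\S11]{Lu02} leaves six possibilities for $\overline\PH$ up to isogeny. We number them as in \cite{FO}. Here $\Res$ is restriction of scalars from $\mathbb F_{q^2}$ to $\mathbb F_q$, and $\mathrm S$ indicates determinant one.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{case}&\text{type of }\G&x,\ y&\overline\PH&\text{rank condition}\\ \hline
\text{(i)}&{}^2\mathrm A_{n-1}&x,y\in\ZZ+\frac12&\mathrm S(\HH_x\times\HH_y)&n=r_x+r_y\\
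\text{(ii)}&\mathrm B_l&x\text{ even},\ y\text{ odd}&\HH_x\times\HH_y&l=r_x+r_y\\
\text{(iii)}&\mathrm C_l&x,y\text{ odd}&\HH_x\times\HH_y&l=r_x+r_y\\
\text{(iv)}&\mathrm D_l,\ {}^2\mathrm D_l&x,y\text{ even}&\HH_x\times\HH_y&l=r_x+r_y\\
\text{(v)}&\mathrm C_l&x\in\ZZ+\frac12,\ y\text{ odd}&\HH_x\times\Res\HH_y&l=r_x+2r_y\\
\text{(vi)}&\mathrm D_l,\ {}^2\mathrm D_l&x\in\ZZ+\frac12,\ y\text{ even}&\HH_x\times\Res\HH_y&l=r_x+2r_y
\end{array}
\]
The case depends only on $\G^u$: cases (v) and (vi) occur when Frobenius exchanges the two ends of the affine diagram. In type $\mathrm D$ or ${}^2\mathrm D$ we have
\begin{equation}\label{eq:theta}
\theta=1\iff
\begin{cases}(x+y)/2\text{ is even}&\text{in case (iv),}\\ l+y/2\text{ is even}&\text{in case (vi).}\end{cases}
\end{equation}
Indeed, in case (iv) we have $\theta=1$ exactly when $\HH_x$ and $\HH_y$ are both split or both non-split. In case (vi), $\HH_y$ is non-split exactly when Frobenius has order $4$ on the affine diagram. This happens for odd $l$ if $\theta=1$, and for even $l$ if $\theta\ne1$.

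Orders and unipotent degrees are unchanged by isogenies, so \eqref{eq:finite} yields
\begin{equation}\label{eq:fdeg}
\fdeg(\pi,q)=\frac{2^{-j_x-j_y}}{|\Omega^{\theta,\PH}|\,D_\pi},\qquad
D_\pi=\begin{cases}
D_x(v^2)D_y(v^2)/(v+v^{-1})&\text{in case (i),}\\
D_x(v)D_y(v)&\text{in cases (ii)--(iv),}\\
D_x(v^2)D_y(v^2)&\text{in cases (v), (vi).}
\end{cases}
\end{equation}
In particular no $\Phi_N(q)$ with $N$ odd occurs in \eqref{eq:fdeg}.

Counting weights gives $F_x=\sum(x-|k|)\,t^{2k}$, summed over $k\in x+\ZZ$ with $|k|<x$. Since $\psi-1$ kills constants, \eqref{eq:logplus} now shows that
\begin{equation}\label{eq:logD}
\Log D_\pi=\begin{cases}
(\psi-1)\bigl(\psi(F_x+F_y)-\Delta\bigr)&\text{in case (i),}\\
(\psi-1)(F_x+F_y)&\text{in cases (ii)--(iv),}\\
(\psi-1)\psi(F_x+F_y)&\text{in cases (v), (vi).}
\end{cases}
\end{equation}

\section{Discrete unramified Langlands parameters and their $\gamma$-factors}\label{sec:gamma}

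\subsection{Parameters for classical groups}
An unramified Langlands parameter is a homomorphism $\varphi:\Frob^{\ZZ}\times\SL_2(\CC)\to{}^LG$ which is algebraic on $\SL_2(\CC)$ and sends $\Frob$ to a semisimple element of $G^\vee\theta$. Parameters are equivalent if they are $G^\vee$-conjugate. We call $\varphi$ \emph{discrete} if the centralizer $Z_\varphi\subset G^\vee$ of its image is finite; such a parameter is relevant for every inner twist. Multiplying $\varphi(\Frob)$ by elements of $Z$ defines the action of $(\Omega^\theta)^*$ on equivalence classes.

Let $\g_\zeta$ be the $\zeta$-eigenspace of $\varphi(\Frob)$ on $\g$. As an $\SL_2$-module it depends only on the $(\Omega^\theta)^*$-orbit of $[\varphi]$. The following description is well known.

\begin{prop}\label{prop:par}
In type $\mathrm A_{n-1}$ the classes of discrete unramified parameters form a single $(\Omega^\theta)^*$-orbit, and $\g=\g_1=S_3\oplus S_5\oplus\dots\oplus S_{2n-1}$. In the other types the orbits correspond bijectively to the following pairs of partitions with $|\lambda|+|\mu|=n$.
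\begin{itemize}
\item Type ${}^2\mathrm A$: pairs $(\lambda,\mu)$ with $\lambda$ odd and $\mu$ even.
\item Type $\mathrm B$: unordered pairs of even partitions.
\item Type $\mathrm C$: unordered pairs of odd partitions.
\item Type $\mathrm D$ (resp.\ ${}^2\mathrm D$): unordered pairs of odd partitions of even (resp.\ odd) size.
\end{itemize}
In all these types $\g_1=\mathfrak h_\lambda\oplus\mathfrak h_\mu$. In type ${}^2\mathrm A$ the other eigenspaces are given by
\[
\g_{-1}\oplus S_1\simeq\Sym^2V_\lambda\oplus\Alt^2V_\mu,\qquad \g_i\simeq\g_{-i}\simeq V_\lambda\otimes V_\mu .
\]
In the remaining types $\g=\g_1\oplus\g_{-1}$ and $\g_{-1}\simeq V_\lambda\otimes V_\mu$.
\end{prop}

\begin{proof}
Since $\SL_2$ is simply connected, every parameter with values in ${}^LG/Z$ lifts to ${}^LG$, and two lifts differ by a twist. So the set of orbits does not depend on the isogeny type, and we may choose a convenient one.

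In type $\mathrm A$ take $G^\vee=\SL(V)$. By Schur's lemma, discreteness means that $V=S_n$ and that $\varphi(\Frob)$ is a scalar.

In types $\mathrm B,\mathrm C,\mathrm D,{}^2\mathrm D$ take ${}^LG=\mathrm{Sp}(V),\mathrm{SO}(V),\mathrm{SO}(V),\mathrm O(V)$ respectively. Let $\beta$ be the defining form, and put $T=\varphi(\Frob)$.

In type ${}^2\mathrm A$ take ${}^LG=\mathrm{Aut}(\mathfrak{sl}(V))$. Then $\varphi(\Frob)$ is the map $X\mapsto-X^*$, where $X^*$ is the adjoint for a nondegenerate $\SL_2$-invariant bilinear form $\beta$ on $V$, unique up to a scalar. Its fixed points are the infinitesimal isometries of $\beta$. Here we define $T$ by $\beta(w',w)=\beta(w,Tw')$.

In both situations $T$ is an $\SL_2$-equivariant isometry of $\beta$, and $T-T^{-1}$ lies in the Lie algebra of $Z_\varphi$. Discreteness therefore forces $T^2=1$. The two eigenspaces of $T$ are orthogonal, and $\beta$ is symmetric or alternating on each of them. In type ${}^2\mathrm A$ it is symmetric where $T=1$ and alternating where $T=-1$.

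Write an eigenspace as $\bigoplus_dM_d\otimes S_d$. Its group of equivariant isometries has a factor $\mathrm O(M_d)$ for each $d$ of one parity (odd if the form is symmetric, even if it is alternating), and a factor $\mathrm{Sp}(M_d)$ for each other $d$. Hence $\varphi$ is discrete exactly when the eigenspaces are $V_\lambda$ and $V_\mu$ for partitions of the stated parities. The invariant forms on these spaces are unique up to equivariant isometry. If $\g=\mathfrak{so}(V)$, a sign change on one summand $S_d$ centralizes $\varphi$ and has determinant $-1$, so conjugacy under $\mathrm O(V)$ and under $\mathrm{SO}(V)$ agree.

In types $\mathrm B,\mathrm D,{}^2\mathrm D$ the twist by $-1$ exchanges $\lambda$ and $\mu$. The prescribed value of $\det T$ gives the condition on the sizes in types $\mathrm D,{}^2\mathrm D$, and selects one of the two orderings in type $\mathrm C$. This proves the classification.

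The eigenspaces are read off from $\g\simeq\Sym^2V$, $\g\simeq\Alt^2V$ or $\g\oplus\CC=\mathrm{End}(V)$. In the last case $X\mapsto-X^*$ acts by $-1$ on the scalars. It exchanges $\mathrm{Hom}(V_\lambda,V_\mu)$ and $\mathrm{Hom}(V_\mu,V_\lambda)$, and its square, which is conjugation by $T$, acts by $-1$ on both.
\end{proof}

\subsection{The adjoint $\gamma$-factor}
A summand $S_d$ of $\g_\zeta$ contributes $(1-\zeta v^{1-d}q^{-s})^{-1}$ to the adjoint $L$-function $L(s)$, and $v^{d-1}$ to $|\varepsilon(0)|$ for an additive character of order $0$; see \cite{GR,HII}. The normalization of \cite{FO} is $\gamma(\varphi,q)=v^{-\dim\g}\varepsilon(0)L(1)/L(0)$. Omitting a sign which depends only on $\G$, we obtain
\[
\gamma(\varphi,q)=\prod_\zeta\ \prod_{S_d\subset\g_\zeta}v\,\frac{v^{d-1}-\zeta}{v^{d+1}-\zeta},
\]
where the summands are counted with multiplicity.

Let $\varphi$ be discrete. By Proposition~\ref{prop:par} the summands of $\g_{\pm1}$ have odd dimension, and $S_1$ does not occur in $\g_1$. A summand $S_{2k+1}$ of $\g_1$, a summand $S_{2k+1}$ of $\g_{-1}$, and a pair of summands $S_d$ of $\g_i$ and $\g_{-i}$ contribute respectively
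\begin{equation}\label{eq:factors}
\frac{\langle k\rangle}{\langle k+1\rangle},\qquad
\frac{v^k+v^{-k}}{v^{k+1}+v^{-k-1}},\qquad
\frac{v^{d-1}+v^{1-d}}{v^{d+1}+v^{-d-1}} .
\end{equation}
Thus $\gamma(\varphi,q)\in\mathbf M$. We put $E_\varphi=-\Log\gamma(\varphi,q)$. By \eqref{eq:logplus} and \eqref{eq:tele},
\begin{equation}\label{eq:E}
E_\varphi=\Delta\ch\g_1+(\psi-1)\bigl(\Delta\ch\g_{-1}+\psi(\Delta\ch\g_i)\bigr).
\end{equation}
As the kernel of $\Log$ is $\QQ^\times$, in cases (i)--(vi) equation \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:log}
E_\varphi=\Log D_\pi .
\end{equation}

\subsection{The main theorem}
The following is \cite[Theorem 4.6.1]{FO}. For simply connected $\G$ we have $\Omega=1$, and it reduces to Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:A}
Let $\G^u$ be an inner twist of an unramified classical group $\G$ of any isogeny type, and let $\pi$ be a supercuspidal unipotent representation of $\G^u(K)$. There is exactly one $(\Omega^\theta)^*$-orbit of classes of discrete unramified parameters $\varphi$ such that
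\[
\fdeg(\pi,q)=C\,\gamma(\varphi,q)
\]
as rational functions, for some $C\in\QQ^\times$. The constant $C$ is independent of $K$, and for given $\G^u$ it depends only on the centralizer $Z_\varphi\subset G^\vee$.
\end{thm}

\subsection{The list of solutions}\label{sub:sol}
In each of the cases (i)--(vi), the solution will be the parameter $\varphi_0$ given by the two partitions
\[
\Lambda(m_+),\ \Lambda(m_-),\qquad\text{where } m_\pm=\tfrac12|x\pm y| .
\]
We check that this pair occurs in Proposition~\ref{prop:par}.

In case (i) one of $m_\pm$ lies in $\ZZ$ and the other in $\ZZ+\frac12$. Both lie in $\ZZ+\frac12$ in case (ii), in $\ZZ$ in cases (iii) and (iv), and in $\ZZ\pm\frac14$ in cases (v) and (vi). So the parities are correct.

By \eqref{eq:table}, the total size in cases (i), (ii), (iii), (iv) is $\frac12(x^2+y^2)$ minus $\frac14,\frac12,0,0$ respectively. This equals $n$ by the rank condition. In cases (v) and (vi) we have $|\Lambda(m_\pm)|=r_x+\frac12y^2\pm xy=\frac n2\pm xy$, and the total is again $n$.

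Finally, both sizes have the parity of $(x+y)/2$ in case (iv), and that of $l+y/2$ in case (vi). By \eqref{eq:theta} they are even exactly when $\theta=1$.

\section{Reading the partitions from the $\gamma$-factor}\label{sec:inv}

In this section $\G$ is not of type $\mathrm A$, and $\varphi$ is any discrete unramified parameter, with partitions $\lambda,\mu$.

\subsection{Sizes and largest parts}

\begin{lemma}\label{lem:inv}
For fixed $\G$, the Laurent polynomial $E_\varphi$ determines
\begin{enumerate}
\item[(a)] the pair of sizes $|\lambda|,|\mu|$ (ordered in type ${}^2\mathrm A$, unordered otherwise);
\item[(b)] the sum $\tp\lambda+\tp\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\psi(\Delta f)=\Delta c^2\psi f$ and $c(1)=2$. So \eqref{eq:E} gives
\[
(E_\varphi/\Delta)(1)=\dim\g_1+3\dim\g_{-1}+12\dim\g_i .
\]
Outside type ${}^2\mathrm A$ this is $\dim\g+2|\lambda||\mu|$. As $|\lambda|+|\mu|=n$, it determines the unordered pair of sizes. In type ${}^2\mathrm A$ it equals
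\[
2|\lambda|^2+2|\mu|^2+|\lambda|-|\mu|-3+12|\lambda||\mu|=4n^2-3-(2k^2-k),
\]
where $k=|\lambda|-|\mu|$. The function $k\mapsto2k^2-k$ is injective on $\ZZ$.

(b) Put $a=\tp\lambda$ and $b=\tp\mu$. We claim that $E_\varphi$ has degree $4(a+b)$ in type ${}^2\mathrm A$, and $2(a+b)$ otherwise. Note that $\psi$ doubles degrees, and that for a nonzero $\SL_2$-module $W$ the degree of $\Delta\ch W$ is the highest weight of $W$ plus $2$.

Suppose that both partitions are nonempty. Then $\Delta\ch W$ has degree $a+b$ for $W=V_\lambda\otimes V_\mu$, and degree at most $2\max(a,b)<2(a+b)$ for every $W\subset\g$. The leading term of \eqref{eq:E} therefore comes from $\psi^2(\Delta\ch\g_i)$ in type ${}^2\mathrm A$, and from $\psi(\Delta\ch\g_{-1})$ otherwise. This gives the claim.

Suppose that one partition is empty, and let $d$ be the largest part of the other. Then $d\ge3$, since $n\ge3$. Put $W=\Alt^2V$ if the empty partition is odd, and $W=\Sym^2V$ if it is even. The degree of $\Delta\ch W$ is $2d-2$ or $2d$ respectively, which is $2(a+b)$ by our convention. Outside type ${}^2\mathrm A$ we have $E_\varphi=\Delta\ch W$. In type ${}^2\mathrm A$ we have $\g_i=0$ and $\ch\g_{-1}=\ch W-1$. So $\psi(\Delta\ch\g_{-1})$ has degree $4(a+b)\ge4d-4>2d$, while the other terms of \eqref{eq:E} have degree at most $2d$.
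\end{proof}

\subsection{Counting odd cyclotomic polynomials}
The next lemma is needed only in cases (v) and (vi).

\begin{lemma}\label{lem:odd}
Let $\g=\mathfrak{so}(V)$, and suppose that $\Phi_N(q)$ has multiplicity zero in $\gamma(\varphi,q)$ for every odd $N$. If $a=\tp\lambda$, then $\lambda$ contains all positive terms of $a,a-4,a-8,\dots$. The same holds for $\mu$.
\end{lemma}

\begin{proof}
Let $N$ be odd. By \eqref{eq:factors}, only $\g_1=\Alt^2V_\lambda\oplus\Alt^2V_\mu$ affects the multiplicity of $\Phi_N$. For odd $d>d'$ the Clebsch--Gordan rule gives
\[
\Alt^2S_d=S_3\oplus S_7\oplus\dots\oplus S_{2d-3},\qquad
S_d\otimes S_{d'}=S_{d-d'+1}\oplus S_{d-d'+3}\oplus\dots\oplus S_{d+d'-1}.
\]
Hence, up to a power of $v$, the contribution of $\Alt^2V_\lambda$ to $\gamma(\varphi,q)$ is
\begin{equation}\label{eq:prod}
\prod_{d\in\lambda}\frac{(q-1)(q^3-1)\cdots(q^{d-2}-1)}{(q^2-1)(q^4-1)\cdots(q^{d-1}-1)}
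\prod_{\substack{d,d'\in\lambda\\ d>d'}}\frac{q^{(d-d')/2}-1}{q^{(d+d')/2}-1}.
\end{equation}

We count the factors $\Phi_N$ in \eqref{eq:prod}, taking congruences modulo $2N$. In the factor indexed by $d$, the exponents $N,2N,3N,\dots$ below $d$ alternate between numerator and denominator. So this factor contributes $1$ if $d\equiv-r$ for some $0<r<N$, and $0$ otherwise. A pair $d>d'$ contributes $1$ if $d\equiv d'$ and $-1$ if $d\equiv-d'$; these cancel if $d\equiv d'\equiv N$. Let $n_r$ be the number of parts of $\lambda$ congruent to $r$. The multiplicity of $\Phi_N$ in \eqref{eq:prod} is then
\[
\sum_{0<r<N}\left(n_{-r}+\binom{n_r}2+\binom{n_{-r}}2-n_rn_{-r}\right)
=\sum_{0<r<N}\frac{(n_r-n_{-r})(n_r-n_{-r}-1)}2 .
\]
Every term on the right is nonnegative, and the same is true for $\mu$. By hypothesis all these terms vanish. In particular
\begin{equation}\label{eq:ineq}
n_r\ge n_{-r}\qquad\text{whenever $N$ is odd and $0<r<N$.}
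\end{equation}

Now let $0<r<a$ with $a-r$ divisible by $4$. Take $N=(a+r)/2$, which is odd and larger than $r$. The part $a$ is congruent to $-r$ modulo $2N$. By \eqref{eq:ineq} some part of $\lambda$ is congruent to $r$. Since $r+2N>a$, this part is $r$ itself.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In type $\mathrm A_{n-1}$ there is only one orbit of parameters. By \eqref{eq:factors} its $\gamma$-factor is $\langle1\rangle/\langle n\rangle$, so \eqref{eq:typeA} proves the theorem with $C=|\Omega|^{-1}$. From now on we are in one of the cases (i)--(vi).

\subsection{Existence}

\begin{lemma}\label{lem:id}
\begin{enumerate}
\item[(a)] For every $m\in\frac14\ZZ_{\ge0}$ we have $\Delta\ch\mathfrak h_{\Lambda(m)}=(\psi-1)(e_mF_m)$.
\item[(b)] Put $R=\Delta F_{m_+}F_{m_-}+e_{m_-}F_{m_+}+e_{m_+}F_{m_-}$. Then
\[
R=\begin{cases}F_x+F_y&\text{in cases \textup{(i), (iii), (iv)},}\\
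F_x+F_y-1&\text{in case \textup{(ii)},}\\
\psi(F_x+F_y)&\text{in cases \textup{(v), (vi)}.}\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $F=F_m$ and $e=e_m$. We use the identity $\{j\}^2-\{k\}^2=\psi(\{j\}-\{k\})$ together with \eqref{eq:table}. If $2m\in\ZZ$, take $\{j\}=\Delta F+e$ and $\{k\}=e$, and divide by $\Delta$. Otherwise take $\{j\}=c(\Delta F+1)$ and $\{k\}=c$, and divide by $c^2\Delta$. The result is
\[
\Delta F^2+2eF=\kappa\,\psi F,
\]
where $\kappa=c^2,\ c^2,\ c^2-2$ in the three rows of \eqref{eq:table}. Put $\epsilon=-1,\ 1,\ -1$ in these rows, so that $\ch\mathfrak h_{\Lambda(m)}=\frac12(F^2+\epsilon\psi F)$. In each row $\kappa+\epsilon\Delta=2\psi e$. Hence $\Delta(F^2+\epsilon\psi F)=2\psi(eF)-2eF$.

(b) We have $\Delta R=(\Delta F_{m_+}+e_{m_+})(\Delta F_{m_-}+e_{m_-})-e_{m_+}e_{m_-}$. In cases (i)--(iv), \eqref{eq:table} turns this into
\[
\{2x\}+\{2y\}-e_{m_+}e_{m_-}=\Delta(F_x+F_y)+(e_x+e_y-e_{m_+}e_{m_-}).
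\]
The last bracket is $4-c^2=-\Delta$ in case (ii), and $0$ in the other three cases. In cases (v) and (vi) we have $\psi(e_x+e_y)=\psi(c+2)=c^2$, so
\[
c^2\Delta R=\{4x\}+\{4y\}-c^2=\psi\bigl(\Delta(F_x+F_y)\bigr)=c^2\Delta\,\psi(F_x+F_y).\qedhere
\]
\end{proof}

We now show that the parameter $\varphi_0$ of Section~\ref{sub:sol} satisfies \eqref{eq:log}. In cases (ii)--(vi) we have $e_{m_+}=e_{m_-}$, $\ch\g_{-1}=F_{m_+}F_{m_-}$ and $\g_i=0$. So \eqref{eq:E} and Lemma~\ref{lem:id}(a) give
\[
E_{\varphi_0}=(\psi-1)R .
\]
In case (i), let $A$ and $B$ be the characters attached to the odd and the even partition. Then $R=\Delta AB+cA+2B$, and
\[
\Delta\ch\g_1=(\psi-1)(2A+cB),\qquad \ch\g_{-1}=\ch\g_1+\psi(A-B)-1,\qquad \ch\g_i=AB .
\]
Substituting in \eqref{eq:E} and using $\Delta=\psi(c-2)$, we find
\[
E_{\varphi_0}=(\psi-1)\Bigl(\psi\bigl(2A+cB+(c-2)(A-B)+\Delta AB\bigr)-\Delta\Bigr)=(\psi-1)(\psi R-\Delta).
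\]
In all cases Lemma~\ref{lem:id}(b) and \eqref{eq:logD} now give $E_{\varphi_0}=\Log D_\pi$.

\subsection{Uniqueness}
Let $\varphi$ be any solution of \eqref{eq:main}, with partitions $\lambda,\mu$. Then $E_\varphi=E_{\varphi_0}$. By Lemma~\ref{lem:inv} we can name the partitions of $\varphi_0$ as $\lambda_0,\mu_0$, with the parities of $\lambda,\mu$ respectively, so that
\begin{equation}\label{eq:same}
|\lambda|=|\lambda_0|,\qquad|\mu|=|\mu_0|,\qquad \tp\lambda+\tp\mu=\tp\lambda_0+\tp\mu_0 .
\end{equation}

In cases (i)--(iv), $\lambda_0$ consists of all positive integers of its parity up to $\tp\lambda_0$. If $\tp\lambda\le\tp\lambda_0$, then $\lambda\subset\lambda_0$, and hence $\lambda=\lambda_0$ because the sizes agree. Thus
\[
\tp\lambda\ge\tp\lambda_0,\quad\text{with equality only if }\lambda=\lambda_0 .
\]

In cases (v) and (vi), Lemma~\ref{lem:odd} applies by \eqref{eq:fdeg}. It says that $\lambda\supset\Lambda(m)$, where $4m-2=\tp\lambda$. Hence $|\Lambda(m)|\le|\lambda|=|\lambda_0|$. Both $\Lambda(m)$ and $\lambda_0$ belong to the third row of \eqref{eq:table}, where the size increases strictly with $m$. Thus
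\[
\tp\lambda\le\tp\lambda_0,\quad\text{with equality only if }\lambda=\lambda_0 .
\]

In either situation the same statement holds for $\mu$. The last equation of \eqref{eq:same} forces equality in both, so $\lambda=\lambda_0$ and $\mu=\mu_0$. By Proposition~\ref{prop:par}, $[\varphi]$ and $[\varphi_0]$ lie in the same $(\Omega^\theta)^*$-orbit.

\subsection{The constant}
Only the last sentence of Theorem~\ref{thm:A} remains. Let $\varphi$ be a solution, with partitions $\lambda,\mu$, and let $h$ be the multiplicity of $S_1$ in $\g_{-1}$. Comparing leading coefficients in \eqref{eq:fdeg} and \eqref{eq:factors} gives
\[
C=2^{-j_x-j_y-h}\,|\Omega^{\theta,\PH}|^{-1},
\]
which is independent of $K$.

Fix $\G^u$. The subdiagrams of the affine diagram with given $\{x,y\}$ are conjugate under the abelian group $\Omega_{ad}\supset\Omega$ of the adjoint form, so they have the same stabilizer. Thus $C$ depends only on $\{x,y\}$. This pair is determined by the largest element of $\lambda\cup\mu$: that element gives $m_+$, and then $n$ gives $m_-$. It suffices to recover this element from $Z_\varphi$.

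Let $\widetilde Z_\varphi\subset\mathrm{GL}(V)$ be the preimage of the image of $Z_\varphi$ in $\mathrm{PGL}(V)$. It commutes with $\SL_2$. It contains all sign changes of the summands $S_d$ which have determinant $1$ on both $V_\lambda$ and $V_\mu$, since these lie in the connected group with Lie algebra $\g_1$. Such sign changes act on the summands by distinct characters, with one exception: if a partition consists of exactly two odd parts, its two summands share a character. (The two partitions cannot both consist of a single odd part, as that would give type $\mathrm D$ or ${}^2\mathrm D$ with $n\le6$.)

Consequently the multiplicities of the irreducible $\widetilde Z_\varphi$-modules in $V$ are the elements of $\lambda\cup\mu$, except that a partition $\{1,3\}$, $\{1,5\}$ or $\{3,7\}$ may be replaced by its sum $4$, $6$ or $10$. No replacement occurs in type $\mathrm B$. If $\g=\mathfrak{so}(V)$, all parts are odd, so a replacement can be recognized and undone. In type ${}^2\mathrm A$ only $\{1,3\}$ can be replaced, which does not affect the largest element unless $n\le6$. For $n\le6$ each inner form admits at most one pair $\{x,y\}$: there are two pairs only when $n=6$, and they belong to different inner forms. This completes the proof of Theorem~\ref{thm:A}.\qed

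\begin{thebibliography}{FOS2}

\bibitem[Ca]{Ca} R.~W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[DR]{DR} S.~DeBacker and M.~Reeder, \emph{Depth-zero supercuspidal $L$-packets and their stability}, Ann. of Math. \textbf{169} (2009), 795--901.

\bibitem[Fe]{Fe} Y.~Feng, \emph{A note on the spectral transfer morphisms for affine Hecke algebras}, J. Lie Theory \textbf{29} (2019), 901--926.

\bibitem[FO]{FO} Y.~Feng and E.~Opdam, \emph{On a uniqueness property of supercuspidal unipotent representations}, Adv. Math. \textbf{375} (2020), 107406; arXiv:1504.03458.

\bibitem[FOS1]{FOS1} Y.~Feng, E.~Opdam and M.~Solleveld, \emph{Supercuspidal unipotent representations: $L$-packets and formal degrees}, J. \'Ec. polytech. Math. \textbf{7} (2020), 1133--1193.

\bibitem[FOS2]{FOS2} Y.~Feng, E.~Opdam and M.~Solleveld, \emph{On formal degrees of unipotent representations}, J. Inst. Math. Jussieu \textbf{21} (2022), 1947--1999; arXiv:1910.07198.

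\bibitem[GR]{GR} B.~H. Gross and M.~Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. \textbf{154} (2010), 431--508.

\bibitem[HII]{HII} K.~Hiraga, A.~Ichino and T.~Ikeda, \emph{Formal degrees and adjoint $\gamma$-factors}, J. Amer. Math. Soc. \textbf{21} (2008), 283--304.

\bibitem[Lu1]{Lu77} G.~Lusztig, \emph{Irreducible representations of finite classical groups}, Invent. Math. \textbf{43} (1977), 125--175.

\bibitem[Lu2]{Lu84} G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. \textbf{75} (1984), 205--272.

\bibitem[Lu3]{Lu95} G.~Lusztig, \emph{Classification of unipotent representations of simple $p$-adic groups}, Internat. Math. Res. Notices (1995), no.~11, 517--589.

\bibitem[Lu4]{Lu02} G.~Lusztig, \emph{Classification of unipotent representations of simple $p$-adic groups, II}, Represent. Theory \textbf{6} (2002), 243--289.

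\bibitem[Mo]{Mo} L.~Morris, \emph{Tamely ramified supercuspidal representations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996), 639--667.

\bibitem[Op1]{Op1} E.~Opdam, \emph{Spectral correspondences for affine Hecke algebras}, Adv. Math. \textbf{286} (2016), 912--957.

\bibitem[Op2]{Op2} E.~Opdam, \emph{Spectral transfer morphisms for unipotent affine Hecke algebras}, Selecta Math. \textbf{22} (2016), 2143--2207.

\bibitem[Re]{Re} M.~Reeder, \emph{Formal degrees and $L$-packets of unipotent discrete series representations of exceptional $p$-adic groups}, J. Reine Angew. Math. \textbf{520} (2000), 37--93.

\end{thebibliography}

\end{document}
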